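\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{Exact Sum Rules and the Complete Velocity Profile of a Coherent Vortex in Two-Dimensional Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mean profile of a coherent vortex in two-dimensional turbulence has so far been obtained from closures. For a circular box we derive from the Navier--Stokes equation a one-parameter family of exact, pressure-free balance relations and bound their remainders explicitly. We prove that weak fluctuations, small-scale pumping and a monotone mean angular velocity then force a unique profile throughout the box. It is a convergent series in $(r/R)^{\sqrt7-1}$ with no adjustable constant, which starts from the known plateau and ends in a counter-rotating ring. The result covers saturated and growing vortices and does not require isotropic pumping.
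\end{abstract}

\maketitle

Two-dimensional turbulence carries energy from the pumping scale to larger scales \cite{Kra}. In a box with weak bottom friction this energy collects in a coherent flow, the condensate \cite{Som,SY}, whose vortices have a reproducible mean profile \cite{CCKL,XSF}. The condensate is strong compared with the fluctuations that feed it. One may therefore hope to obtain its velocity $V(r)$, at distance $r$ from the vortex center, from the equations of motion alone.

Chertkov, Kolokolov and Lebedev \cite{CKL} used the weakness of the fluctuations to truncate the hierarchy of correlation functions, and found $V\propto r^{-1/4}$. Laurie {\it et al.} \cite{Lau} later argued that the zero modes used there carry no momentum flux at leading order. They found instead, in theory and in simulations, the flat profile $V=\sqrt{3\epsilon/\alpha}$, where $\epsilon$ is the pumping power and $\alpha$ is the friction coefficient. This is now the accepted result. It follows from the mean momentum balance and a closure for the velocity fluctuations $\bm u$,
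\begin{equation}
\langle u_ru_\varphi\rangle\, r\partial_r(V/r)=\epsilon .
\label{closure}
\end{equation}

The closure has been reached in two ways. The first drops the pressure flux from the local energy balance \cite{Lau}. That flux is quadratic in the fluctuations, like the term retained, so their weakness does not justify the step (see \cite{WB}). The second linearizes the fluctuation dynamics and expands about a locally uniform shear \cite{KL16} or, for jets, about a given smooth profile \cite{WB}. The outcome then depends on the order of limits: in an unbounded shear with isotropic pumping and friction alone, the stress vanishes \cite{SrY,KL16}. Numerical tests are reported in \cite{FH,Par}, and the present state of the theory is reviewed in \cite{KL24,FGS}. To our knowledge, neither route comes with a bound on the error.

Here we obtain the profile in a circular box without a closure. The tool is a deformation of the kinetic energy, depending on a parameter $s$, which the Euler terms conserve up to third order in the fluctuations. Its balance gives a sum rule for $V$ at every $s$. We bound the remainder, invert the sum rules by analytic continuation in $s$, and solve the resulting boundary-value problem. The quadratic part of our functional is related to the invariants of the linearized Euler equation known in stability theory \cite{Bar,HMH}, and we write it in Howard's variable \cite{How}. What is new is its use to determine the mean flow of the forced nonlinear equation. As in \cite{CKL}, weak fluctuations are a hypothesis. We prove what follows from it.

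The fluid fills a disc of radius $R$ with an impermeable, stress-free wall and obeys
\begin{equation}
\partial_t\bm v+(\bm v\nabla)\bm v+\nabla p=-\alpha\bm v+\nu\nabla^2\bm v+\bm f ,
\label{NS}
\end{equation}
with $\mathrm{div}\,\bm v=0$ and $\alpha\ge0$. We take the solution to be smooth, with finite moments. An overbar denotes the average over the polar angle $\varphi$ and a tilde the remaining part; for vectors both act on the polar components. We write $\nabla^\perp\theta=(r^{-1}\partial_\varphi\theta,-\partial_r\theta)$.

The force is $\bm f=\sum_j\sigma_j(t)\nabla^\perp\theta_j$. The $\sigma_j$ are independent Gaussian white noises with covariance $2\delta(t-t')$, and the functions $\theta_j$ vanish at the wall. The power injected at radius $r$ is $\epsilon(r)=\sum_j\overline{|\nabla\theta_j|^2}$. We assume that $\epsilon(r)=\epsilon$ for $r<R-l$ and that everywhere
\begin{equation}
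\epsilon(r)\le2\epsilon,\qquad \sum_j\overline{\theta_j^2}\le\epsilon l^2 .
\label{pump}
\end{equation}
These conditions define the pumping scale $l<R$. A homogeneous force with wave numbers of order $1/l$, cut off at the wall, is an example.

To treat saturated and growing vortices together, set
\[
V_0^2(t)=(\epsilon/\alpha)(1-e^{-2\alpha t}),
\]
which equals $2\epsilon t$ for $\alpha=0$. We measure lengths in units of $R$ and velocities in units of $V_0(t)$, and change time by $d\tau=\epsilon\,dt/V_0^2$. Since $\dot V_0/V_0+\alpha=\epsilon/V_0^2$, Eq.~(\ref{NS}) becomes
\begin{equation}
\partial_\tau\bm v+\mathcal R\,[(\bm v\nabla)\bm v+\nabla p]=-\bm v+\mu\nabla^2\bm v+\bm f .
\label{NS1}
\end{equation}
The pumping now has $\epsilon=1$. The coefficients $\mathcal R=V_0^3/(\epsilon R)$ and $\mu=\nu V_0^2/(\epsilon R^2)$ may depend on $\tau$. Scalar products $(\cdot,\cdot)$ and norms use the normalized area $dS=d^2r/\pi$, and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ stands for absolute constants.

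Angular brackets denote the average over the noise and over a window of duration $T$ in $\tau$. The state at the start of the window selects the sense of rotation and is arbitrary apart from $\|\bm v\|^2\le2$. The energy balance then keeps the noise average of $\|\bm v\|^2$ below $2$. We define
\[
V(r)=\langle\overline{v_\varphi}\rangle,\qquad w=V/r,\qquad \bm u=\bm v-V\bm e_\varphi ,
\]
so that $\|V\|^2\le2$. The mean vorticity is $\Omega=2w+rw'$. The fluctuating vorticity is $\varpi=-\nabla^2\psi$, where $\bm u=\nabla^\perp\psi$ and $\psi=0$ at the wall. The total vorticity is $\omega=\Omega+\varpi$.

Our one assumption on the shape of the flow is that it is a single vortex, meaning that $w(r)$ does not increase with $r$. Two numbers describe its counter-rotation and its steepness:
\begin{equation}
M=\max\{1,-w(1)\},\qquad \Lambda=\max_r\frac{|w'|}{(w+2M)^2}.
\label{ML}
\end{equation}
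Note that $\Lambda$ stays finite for $w\propto1/r$. The fluctuation energy, the viscous losses and the interaction of the fluctuations are measured by
\begin{gather}
\delta_1=\langle\|\bm u\|^2\rangle,\qquad
\delta_2=(\max_\tau\mu)\,\langle\|\omega\|^2\rangle,\nonumber\\
\delta_3=\langle\mathcal R\,\|\bm u\|_4\|\tilde{\bm u}\|_4^2\rangle ,
\label{deltas}
\end{gather}
where $\|\cdot\|_4$ is the $L^4$ norm. In physical units $\delta_3\sim u\tilde u^2/(\epsilon R)$. We prove two statements.

{\it (A) For every such flow and every $0<s\le1/(2M)$,}
\begin{multline}
\left|\int\left[\frac{V^2}{1+sw}-\frac1{(1+sw)^2}\right]dS\right|\\
\le C\left[\delta_1+\delta_2+l+\frac1T+\frac\Lambda s(\delta_2+\delta_3)\right].
\label{sum}
\end{multline}

{\it (B) Let $\delta=\delta_1+\delta_2+l+1/T+\Lambda(\delta_2+\delta_3)$. Along any sequence of such flows with $\delta\to0$ and $M/\ln(1/\delta)\to0$, the profile converges, uniformly on closed subintervals of $0<r<1$, to
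\begin{equation}
V_*=\sqrt3\left[1-\sum_{n\ge1}\Bigl(1+\frac{n\kappa}3\Bigr)a_nA^nr^{n\kappa}\right],
\label{profile}
\end{equation}
where $\kappa=\sqrt7-1$. The coefficients of $\zeta(x)=\sum_{n\ge1}a_nx^n$ are fixed by $a_1=1$ and
\begin{equation}
(n^2\kappa^2+2n\kappa-6)\,a_n=3\,[x^n]\frac{\zeta^2}{1-\zeta},
\label{rec}
\end{equation}
where $[x^n]$ takes the coefficient of $x^n$. The number $A$ is the positive root of $\zeta(A)=1$.}

We start by constructing the deformed energy. Put $y=1+sw$, so that $y\ge1/2$ and $|y'|/y^2\le\Lambda/s$. On an angular harmonic $e^{im\varphi}$ define
\[
D\xi=\left(\partial_r\xi-\xi/r,\ \sqrt{m^2-1}\,\xi/r\right),\qquad m\ne0,
\]
and let $D\xi=(\partial_r\xi,0)$ for $m=0$. The first component is thus $D_r\xi=\partial_r\xi-\tilde\xi/r$, and
\begin{equation}
\overline{|D\xi|^2}=\overline{|\nabla\xi|^2}-r^{-1}\partial_r\overline{\tilde\xi^2}.
\label{Dgrad}
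\end{equation}
For functions vanishing at the wall this gives $(D\xi,D\chi)=(\nabla\xi,\nabla\chi)$. It also shows that the operator
\begin{align}
\hat{\mathcal K}\xi&=-\nabla\cdot(y^2\nabla\xi)+2yy'\tilde\xi/r\nonumber\\
&=-y^2\nabla^2\xi-2yy'D_r\xi
\label{K}
\end{align}
satisfies $(\xi,\hat{\mathcal K}\xi)=\|yD\xi\|^2$. Hence $\hat{\mathcal K}$, with zero boundary values, is symmetric, positive and invertible, whether or not the vortex is stable. It commutes with $\partial_\varphi$.

The operator is adapted to the linearized dynamics. We have $s\Omega'/r=\nabla^2y+2y'/r$ and $y\nabla^2(y\chi)=\nabla\cdot(y^2\nabla\chi)+y\chi\nabla^2y$. Taking $\chi=\tilde\psi/y$ yields
\begin{equation}
\hat{\mathcal K}(\tilde\psi/y)=\tilde\varpi+s\left(w\tilde\varpi+\Omega'\tilde\psi/r\right).
\label{key}
\end{equation}
From now on $\xi=\hat{\mathcal K}^{-1}\varpi$. The deformed energy is
\begin{equation}
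H=\frac12(\varpi,\xi)+\int\frac Vy\,u_\varphi\,dS .
\label{H}
\end{equation}
At $s=0$ it is the kinetic energy minus a constant. Its variational derivative is the solenoidal field $\bm g=\nabla^\perp\xi+(V/y)\bm e_\varphi$, which is tangent to the wall.

Consider the Euler terms of Eq.~(\ref{NS1}) alone. They give
\begin{align*}
\partial_\tau\varpi&=-\mathcal R\,\partial_\varphi(w\varpi+\Omega'\psi/r)-\mathcal R\,\bm u\cdot\nabla\varpi,\\
\partial_\tau\overline{u_\varphi}&=-\mathcal R\,\overline{u_r\varpi}.
\end{align*}
By Eq.~(\ref{key}), the term linear in the fluctuations equals $-(\mathcal R/s)\partial_\varphi[\hat{\mathcal K}(\tilde\psi/y)-\varpi]$. Now $(\xi,\partial_\varphi\varpi)=(\xi,\partial_\varphi\hat{\mathcal K}\xi)=0$ and $\partial_\varphi\psi=ru_r$. The linear term therefore changes $(\varpi,\xi)/2$ at the rate
\[
-\frac{\mathcal R}s\int\frac{ru_r\varpi}y\,dS=\mathcal R\int\frac Vy\,u_r\varpi\,dS .
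\]
Here we used $1/y=1-sw/y$ and $\int ru_r\varpi\,dS=-(\partial_\varphi\psi,\nabla^2\psi)=0$. This rate cancels that of the second term of $H$ exactly. Only the cubic term $\mathcal R\int\varpi\,\bm u\cdot\nabla\xi\,dS$ is left.

We now restore friction, viscosity and pumping, apply It\^o's formula to $H$, and average. In the friction term $(\bm g,\bm v)$ the parts linear in $\bm u$ average to zero, by the definition of $V$. The result is the exact relation
\begin{multline}
\int\frac{V^2}y\,dS+\langle(\varpi,\xi)\rangle
+2\bigl\langle\mu\,(\mathsf S\bm g,\mathsf S\bm v)\bigr\rangle+\frac{\Delta H}T\\
=\Pi+\Bigl\langle\mathcal R\int\varpi\,\bm u\cdot\nabla\xi\,dS\Bigr\rangle .
\label{exact}
\end{multline}
Here $\mathsf S$ is the symmetrized gradient, $\Delta H$ is the mean change of $H$ across the window, and $\Pi=\sum_j(\phi_j,\hat{\mathcal K}^{-1}\phi_j)$ with $\phi_j=-\nabla^2\theta_j$. The relation contains no pressure. Every term quadratic in the fluctuations is free of the large factor $\mathcal R$.

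To prove (A) we estimate the terms of Eq.~(\ref{exact}) in turn. From $\|yD\xi\|^2=(\varpi,\xi)=(D\psi,D\xi)\le2\|\bm u\|\,\|yD\xi\|$ we get
\begin{equation}
\|yD\xi\|\le2\|\bm u\|,\qquad \|yD\tilde\xi\|\le2\|\tilde{\bm u}\| ,
\label{coer}
\end{equation}
where the second inequality follows in the same way because different harmonics decouple. Thus $\langle(\varpi,\xi)\rangle\le4\delta_1$. Also $|H|\le2\|\bm u\|^2+2\|V\|\|\bm u\|$, so $|\Delta H|\le C$.

For any field $\bm X$ tangent to the wall, integration by parts gives
\[
\int\partial_iX_k\,\partial_kX_i\,dS=\|\mathrm{div}\bm X\|^2-\frac1\pi\oint X^2d\varphi .
\]
Consequently
\begin{equation}
\|\nabla\bm X\|^2\le\|\mathrm{curl}\,\bm X\|^2+\|\mathrm{div}\bm X\|^2 ,
\label{divcurl}
\end{equation}
and $2\|\mathsf S\bm X\|^2\le\|\mathrm{curl}\,\bm X\|^2$ if $\bm X$ is solenoidal. The shear of $(V/y)\bm e_\varphi$ is $rw'/y^2$, and $\|rw'\|\le\|\Omega\|$. Therefore
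\[
2|(\mathsf S\bm g,\mathsf S\bm v)|\le(\|\nabla^2\xi\|+4\|\Omega\|)\,\|\omega\| .
\]
Equations (\ref{K}) and (\ref{coer}) give $\|\nabla^2\xi\|\le4\|\varpi\|+4(\Lambda/s)\|\bm u\|$. Finally, $\|\bm u\|\le\|\varpi\|$ in the unit disc and $\langle\|\omega\|^2\rangle=\|\Omega\|^2+\langle\|\varpi\|^2\rangle$. The viscous term is thus at most $C(1+\Lambda/s)\delta_2$.

In the cubic term we use $\bm u\cdot\nabla\psi=0$ to replace $\nabla\xi$ by $\bm h=\nabla\xi-\nabla\psi/y^2$. For $m=0$, Eq.~(\ref{K}) integrates to $y^2\partial_r\bar\xi=\partial_r\bar\psi$, so $\bm h$ has no axisymmetric part. It is normal to the wall, and by Eq.~(\ref{K})
\begin{align*}
\mathrm{div}\,\bm h&=(2y'/y^2)\,(\partial_r\tilde\psi/y-yD_r\tilde\xi),\\
\mathrm{curl}\,\bm h&=(2y'/y^2)\,u_r/y .
\end{align*}
Equations (\ref{coer}) and (\ref{divcurl}), applied to the rotated field $\bm X=\hat{\bm z}\times\bm h$, give $\|\nabla\bm X\|\le C(\Lambda/s)\|\tilde{\bm u}\|$. Since $\varpi\,\hat{\bm z}\times\bm u=(\bm u\nabla)\bm u-\nabla u^2/2$,
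\[
\int\varpi\,\bm u\cdot\bm h\,dS=-\int\Bigl(u_iu_k-\frac{u^2}2\delta_{ik}\Bigr)\partial_iX_k\,dS .
\]
There is no boundary term, because $\bm u$ and $\bm X$ are tangent to the wall. The part quadratic in $\bar{\bm u}$ drops out on angular integration. The rest of the bracket has norm at most $C\|\bm u\|_4\|\tilde{\bm u}\|_4$. The cubic term is therefore at most $C(\Lambda/s)\delta_3$.

It remains to evaluate $\Pi$. The variational principle for $\hat{\mathcal K}$ reads $(\phi,\hat{\mathcal K}^{-1}\phi)=\max_\chi[2(\phi,\chi)-\|yD\chi\|^2]$, with $\chi=0$ at the wall. Using $(\phi_j,\chi)=(D\theta_j,D\chi)$ and completing the square,
\begin{multline}
(\phi_j,\hat{\mathcal K}^{-1}\phi_j)=\|D\theta_j/y\|^2\\
-\min_\chi\|yD\chi-D\theta_j/y\|^2 .
\label{var}
\end{multline}
The function $b=1/y^2$ is nondecreasing and at most $4$. By Eq.~(\ref{Dgrad}), the first terms add up to
\[
\int b\,\epsilon(r)\,dS+2\int_0^1b'\sum_j\overline{\tilde\theta_j^2}\,dr ,
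\]
which differs from $\int b\,dS$ by at most $8l+8l^2$.

For the minimum in Eq.~(\ref{var}) we try $\chi=\beta\theta_j$, where $\beta(r)$ is the mean of $b$ over $[r-l,r]$ and $b=0$ for $r<0$. Then
\[
yD\chi-D\theta_j/y=y\,[(\beta-b)D\theta_j+(\beta'\theta_j,0)] .
\]
Monotonicity gives $0\le\beta\le b$, and hence
\[
\frac{(b-\beta)^2}b\le b-\beta,\qquad
\frac{\beta'^2}b\le\frac{b(r)-b(r-l)}{l^2}.
\]
The integrals of the right-hand sides over $0<r<1$ are at most $2l$ and $4/l$. Moreover $\sum_j\overline{|D\theta_j|^2}\le2\epsilon(r)\le4$ and $\sum_j\overline{\theta_j^2}\le l^2$. The minima therefore add up to at most $48l$. Thus $|\Pi-\int y^{-2}dS|\le Cl$, with no reference to derivatives of the profile. This proves (A).

We turn to (B). Define, for complex $c$ off the half-line $[-M,\infty)$,
\begin{equation}
G(c)=\int\left[\frac{r^2w}{c-w}-\frac1{(c-w)^2}\right]dS .
\label{G}
\end{equation}
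At $c=-1/s$ it equals $s^2$ times the integral in Eq.~(\ref{sum}), minus $s\int rV\,dS$. The wall exerts no torque, so the averaged angular momentum balance gives $|\int rV\,dS|\le C/T$. Hence $|G|\le C\delta$ for all real $c\le-2M$.

The sector $1/(4M)\le\arg(c+2M)\le\pi$ lies at distance $M\sin(1/4M)>1/5$ from the half-line, so $|G|\le C$ in it. We apply the two-constants theorem \cite{Ran}. If a function is analytic with $|G|\le C$ in a sector, and $|G|\le C\delta$ on one side, then $|G|\le C\delta^{\gamma}$. Here $\gamma$ is the angle from the other side divided by the opening angle. On the segment from $i$ to $2i$ we have $\arg(c+2M)\ge\arctan(1/2M)>0.46/M$. On that segment, then,
\begin{equation}
|G(c)|\le C\delta^{1/(20M)}\to0 .
\label{small}
\end{equation}

The functions $w$ are monotone and $\|rw\|^2\le2$, so they are uniformly bounded on closed subintervals of $(0,1)$. By Helly's theorem, every subsequence has a further subsequence that converges pointwise to a monotone limit, again denoted $w$. For nonreal $c$ the integrand of Eq.~(\ref{G}) is bounded uniformly in $w$. The limit thus has $G=0$ on the segment, and by analyticity in the whole upper half-plane.

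Let $\rho(d\lambda)$ be the fraction of the area on which $w\in d\lambda$, and let $N(\lambda)=\int_{w>\lambda}r^2w\,dS$. Since $1/(c-w)=\int_{-\infty}^wd\lambda/(c-\lambda)^2$, the equation $G=0$ becomes
\[
\int\frac{N(\lambda)\,d\lambda-\rho(d\lambda)}{(c-\lambda)^2}=0 .
\]
It says that the Poisson integral of the measure $N\,d\lambda-\rho$ has zero gradient, so this measure is a constant multiple of $d\lambda$. The constant vanishes, because $\rho$ is finite and $N(+\infty)=0$. Therefore $\rho(d\lambda)=N(\lambda)\,d\lambda$, and finiteness of $\rho$ also gives $N(-\infty)=0$.

In particular $\rho$ has no atoms, so $w$ is strictly decreasing. The function $I(r)=\int_0^rw(r_1)\,r_1^3\,dr_1$ vanishes at $r=1$, and it is positive in $(0,1)$ because $w$ changes sign only once. A jump of $w$ at $r_0$ would leave an interval of $\lambda$ with $\rho=0$ and $N=2I(r_0)>0$, which is impossible. So $w$ is continuous, and $\rho=N\,d\lambda$ reads $2r\,dr=-2I\,dw$. Since $w=I'/r^3$,
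\begin{equation}
\left(\frac{I'}{r^3}\right)'=-\frac rI,\qquad I(0)=I(1)=0,\qquad I>0 .
\label{bvp}
\end{equation}
This is the differential equation to which the closure (\ref{closure}) leads, now derived together with its boundary conditions. Non-flat solutions of the closure have been studied for a vortex around a rotating disc \cite{Buz}, and we do not claim the equation itself as new.

The solution of (\ref{bvp}) is unique. The difference $J$ of two solutions obeys $(J'/r^3)'=rJ/(I_1I_2)$, so it can have neither a positive maximum nor a negative minimum inside the interval. All subsequences thus share one limit. The limit is continuous and the functions $w$ are monotone, so the convergence is locally uniform.

To find the limit, put $I=r^3z/\sqrt3$ and let a dot denote the derivative in $\varrho=\ln r$. Then
\begin{equation}
\ddot z+2\dot z=3(z-1/z),\qquad V=\sqrt3\,(z+\dot z/3).
\label{z}
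\end{equation}
The flat profile is the fixed point $z=1$. It is a saddle, with exponents $-1\pm\sqrt7$. Substituting $z=1-\zeta(x)$ with $x\propto e^{\kappa\varrho}$ gives the recursion (\ref{rec}). For $n\ge2$ the factor on its left exceeds $3$. The $a_n$ are therefore positive and are majorized by the Taylor coefficients of the root of $\zeta=x+\zeta^2/(1-\zeta)$ that vanishes at $x=0$. The series thus converges for small $x$.

Along this solution $e^{2\varrho}\dot z$ starts from zero and has derivative $3e^{2\varrho}(z-1/z)<0$, so $z$ decreases. The right-hand side of the first equation in (\ref{z}) then stays below a negative constant from any point on, and $z$ reaches zero at a finite value $x=A$. The equation is regular for $0<x<A$. By Pringsheim's theorem \cite{Tit}, a series with positive coefficients is singular at the positive end of its interval of convergence. Ours therefore converges for all $x<A$, and $\zeta(A)=1$. Choosing $x=Ar^\kappa$ satisfies (\ref{bvp}) and gives Eq.~(\ref{profile}). This proves (B).

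In physical units the profile found here begins as
\begin{equation}
V=\sqrt3\,V_0(t)\left[1-\frac{2+\sqrt7}3A\Bigl(\frac rR\Bigr)^{\sqrt7-1}-\dots\right].
\label{final}
\end{equation}
The plateau is $\sqrt{3\epsilon/\alpha}$ at saturation and $\sqrt{6\epsilon t}$ without friction. The recursion gives $a_2,\dots,a_5\approx0.263,\,0.162,\,0.130,\,0.119$. These terms alone imply $A<0.74$, and a rough estimate of the tail gives $A\approx0.7$. The velocity then changes sign near $r=0.8R$.

At the wall, Eq.~(\ref{bvp}) gives $V_*\simeq-[2\ln(1/(1-r))]^{1/2}$. If this growth is cut off at the pumping scale, then $M\sim\sqrt{\ln(1/l)}$, which meets the condition in (B) when $\delta$ is a power of $l$. The vorticity of $V_*$ decreases monotonically, since $r^2\Omega'=-(r^4/I)'$ and $I/r^4$ decreases with $w$. The profile therefore satisfies Rayleigh's stability criterion.

Under the hypotheses of (B), the law $V\propto r^{-1/4}$ is excluded, and the flat law is the first term of a profile that is fixed in the whole box. The proof assumes nothing about the pressure, the local form of the shear, or the ratio of $\nu/l^2$ to $\alpha$. In the inviscid quasi-linear theory the cubic and viscous terms of Eq.~(\ref{exact}) are absent and $\Lambda$ drops out. For steady monotone solutions of that theory with $M=o(\ln(1/\delta))$, it is then enough that $l\to0$ and that the vortex hold nearly all the energy. The sum rules (\ref{sum}) can be tested from the mean profile alone. We also note that the local exponent of the vorticity of $V_*$ passes through $-5/4$ near $r=0.15R$. This suggests, though it does not prove, that the exponent seen in \cite{CCKL,XSF} reflects the finite size of the vortex.

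Several questions remain open. We have not shown that Eq.~(\ref{NS}) reaches a regime in which $\delta\to0$ with monotone $w$. Our bounds on the viscous and cubic terms are probably pessimistic near the wall, although (B) needs only that the actual remainders be small. We also give no rate for the convergence in (B), because analytic continuation loses much of the accuracy of (A). Finally, the construction of $H$ relies on rotational symmetry. Whether a similar functional exists for the vortices of a square or periodic box is the natural next problem.

\end{document}
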